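# A short proof of the simultaneous contact formula for plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Colley and Kennedy that an intersection number on a product of Semple bundles counts the simultaneous contacts of prescribed orders between a generic family of plane curves and several fixed curves. The hypotheses, including the bound on the degree, are theirs. The proof reduces each contact condition, even at a cusp, to passage through a finite subscheme of the plane.

## Introduction

Let two plane curves be nonsingular at a common point. They have a *contact of order* $o$ there if their intersection number is at least $o$. Equivalently, the first curve contains the subscheme of length $o$ of the second which is supported at that point.

Fulton, Kleiman, and MacPherson [7] count the members of a family which are tangent to several fixed curves. In [4], extending their work [3] on a single fixed curve, Colley and Kennedy do the same for contacts of arbitrary orders. They lift the curves to the bundles of Semple [11] and form an intersection number, the "proto-contact number". Their main result, Theorem 3 of [4], says that for a generic family this number counts each simultaneous contact once and counts nothing else. The difficulty is that lifts can also meet over singular points. To exclude this, they compute the ranks of explicit matrices, using seven identities for differential operators and an induction on block matrices (Lemmas A–F of [4]). Later work treats varieties of higher dimension [1], tangencies to a line [2], and de Jonquières loci in families [10], but we know of no other proof of the theorem.

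In the present paper we prove it without those calculations. We keep the frame of the original argument: differentiate the equation of the universal curve, count dimensions, and apply Kleiman's transversality theorem [8]. No result of [4] is used.

The principal tool is the order of vanishing along a branch of a fixed curve. Each differentiation lowers this order by the multiplicity of a lift of the branch, so the differentiated equations say only that the order is large. They therefore define an ideal, whose colength can be read off from the orders of monomials. This replaces Lemmas A and B of [4]. Their Lemmas C–F then give way to two classical facts about interpolation. The multiplicities of successive lifts, and their relation to the divisors at infinity, were studied by Demailly [5] and Lejeune-Jalabert [9]; we prove the little that we need.

The first two sections contain the definitions, and §3 contains the theorem and its whole proof. In §4 we recover the expansion of the proto-contact number in contact modules and comment on the hypotheses.

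The ground field is algebraically closed of characteristic zero.

## 1. Semple bundles

Let $F(0)=\mathbf P^2$ and $\mathcal F_0=T\mathbf P^2$. Inductively, let $F(k+1)$ be the variety of lines in the rank 2 bundle $\mathcal F_k\subset TF(k)$. A point of $F(k+1)$ is thus a line tangent to $F(k)$. The fiber of $\mathcal F_{k+1}$ at this point, called the *focal plane*, consists of the tangent vectors which project into that line.

For $k\ge1$, a line tangent to $F(k)$ is *vertical* if it projects to zero in $TF(k-1)$. The vertical lines form the *divisor at infinity* $I_{k+1}\subset F(k+1)$. For $k\geq 2$, the points of $F(k+1)$ which are lines tangent to $I_k$ form the *locus of tangency* to $I_k$. We use the same names for the inverse images of these loci higher in the tower.

The tangent lines to a nonsingular plane curve form a curve in $F(1)$, whose tangent lines form a curve in $F(2)$, and so on. For a reduced curve $C$, the *lift* $C(n)\subset F(n)$ is the closure of the curve so obtained from its nonsingular part. Coordinates $x,y$ on an affine plane, not necessarily linear, give coordinates
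$$
x,\quad y,\quad y'=dy/dx,\quad\dots,\quad y^{(n)}=dy^{(n-1)}/dx \tag{1}
$$
on a chart of $F(n)$. In this chart the focal planes are defined by $dy^{(k)}=y^{(k+1)}dx$ for $k<n$. On the lift of a graph $y=g(x)$, the $y^{(k)}$ are the derivatives of $g$. Hence two curves nonsingular at $q$ have a contact of order $n+1$ there exactly when their $n$th lifts meet over $q$.

A branch $B$ of $C$, given by a primitive formal parametrization, has lifts $B(k)$ with centers $P_k\in F(k)$. Every point of $C(n)$ is such a center, and only finitely many lie over any point of $C$. Following [4], we call $B$ a *profound cusp* if some $P_k$ lies on two divisors at infinity, and a *flat cusp* if some $P_k$ lies on a locus of tangency.

## 2. The proto-contact number

Let $\mathcal C\to\mathbf P^N$ be the universal plane curve of degree $d$. Let $S$ be a complete variety of dimension $s$, and let $\mathcal X\to S$ be the family determined by a morphism $\tau:S\to\mathbf P^N$. A statement holds for a *generic family* if, for every $\tau$, it holds for the family determined by $\gamma\circ\tau$ for all $\gamma$ in a dense open subset of $\operatorname{Aut}\mathbf P^N$. For example, the general member of a generic family is reduced.

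Let $\mathcal X^{\rm sm}\subset\mathcal X$ be the set of nonsingular points of members; it is smooth over $S$. Lifting each member embeds $\mathcal X^{\rm sm}$ in $F(n)\times S$, and the closure of the image is the *lift* $\mathcal X(n)$. Taking the closure adds no points over $\mathcal X^{\rm sm}$. For $\mathbf n=(n_1,\dots,n_p)$ put
$$
F(\mathbf n)=\prod_i F(n_i),\qquad
\mathcal X_S(\mathbf n)=\mathcal X(n_1)\times_S\dots\times_S\mathcal X(n_p),
$$
and let $\sigma:\mathcal X_S(\mathbf n)\to F(\mathbf n)$ be the projection. Write $\mathcal C(\mathbf n)$ for the corresponding fiber product over $\mathbf P^N$. By construction there is a closed embedding
$$
\mathcal X_S(\mathbf n)\subset S\times_{\mathbf P^N}\mathcal C(\mathbf n). \tag{2}
$$
On the open set where the $p$ underlying points of the plane are nonsingular on the member, both sides equal $\mathcal X^{\rm sm}\times_S\dots\times_S\mathcal X^{\rm sm}$, which is smooth over $S$ of relative dimension $p$.

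Now suppose that $s=\sum n_i$. Let $C_1,\dots,C_p$ be reduced plane curves, and put
$$
Y=C_1(n_1)\times\dots\times C_p(n_p).
$$
This has dimension $p$ and codimension $s+p$ in $F(\mathbf n)$. The *proto-contact number* of type $\mathbf n$ is
$$
I=\int_{F(\mathbf n)}[Y]\cdot\sigma_*[\mathcal X_S(\mathbf n)].
$$

## 3. The simultaneous contact formula

A *simultaneous contact* of order $(o_1,\dots,o_p)$ consists of a member $X$ of the family (that is, a point of $S$) and, for each $i$, a contact of order $o_i$ between $X$ and $C_i$. The curves $C_i$ have *only pairwise transverse intersections* if no point lies on three of them and, wherever two meet, both are nonsingular and their tangents are distinct.

**Theorem** (Colley–Kennedy). *Let $o_i=n_i+1\ge2$ for $i=1,\dots,p$, and suppose that $d+1\ge\sum o_i$. Let $C_1,\dots,C_p$ be reduced plane curves with no profound or flat cusps and with only pairwise transverse intersections. Let $\mathcal X$ be a generic family of curves of degree $d$ with $s=\sum n_i$ parameters. Then the number of simultaneous contacts of order $(o_1,\dots,o_p)$ is the proto-contact number of type $\mathbf n$, and every member having such a contact is reduced.*

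In Lemmas A and B we attach a finite subscheme to a branch and find its length. Lemma C supplies the interpolation. The theorem will then follow from a dimension count.

Let $B$ be a branch centered at $q$, with parameter $t$, and write $\operatorname{ord}$ for the order in $t$ of a function along $B$ or one of its lifts. Let $m_k$ be the least order of a function on $F(k)$ which is regular and zero at $P_k$. Clearly $m_0\ge m_1\ge\dots\geq 1$. In local coordinates centered at $P_k$, the lift $B(k)$ has the form $t^{m_k}v+\cdots$ with $v\ne0$. Differentiating, we see that $v$ spans the line $P_{k+1}$. Thus, for a function $u$ vanishing at $P_k$,
$$
\operatorname{ord}u=m_k\iff du\ne0\text{ on the line }P_{k+1}. \tag{3}
$$

Put $\mu_0=0$ and $\mu_k=m_0+\dots+m_{k-1}$. On an affine plane containing $q$, the polynomials $f$ with
$$
\operatorname{ord}f>\mu_n
$$
form an ideal. It defines a finite subscheme $Z_n(B)$ supported at $q$. If $B$ is nonsingular, then $\mu_n=n$ and $Z_n(B)$ is the subscheme of $B$ of length $n+1$.

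**Lemma A.** *On a neighborhood $U$ of $P_n$ there are regular functions $f_0,\dots,f_n$, depending linearly on the polynomial $f$, with the following properties.*

(a) *If $f$ stands for the equation of the variable curve of degree $d$, then $f_0,\dots,f_n$ vanish on $\mathcal C(n)\cap(U\times\mathbf P^N)$.*

(b) *The functions $f_0,\dots,f_n$ all vanish at $P_n$ if and only if $\operatorname{ord}f>\mu_n$.*

*In particular, if $(P_n,X)\in\mathcal C(n)$, then $X$ contains $Z_n(B)$.*

*Proof.* For each $k<n$ choose a function $u_k$ of order $m_k$, regular at $P_k$. Set
$$
f_0=f,\qquad f_{k+1}=df_k/du_k .
$$
The ratio is a function of a line tangent to $F(k)$, and by (3) it is regular on a neighborhood of $P_{k+1}$ independent of $f$. Pull all these functions back to $F(n)$.

If $f_k$ vanishes on a nonsingular curve in $F(k)$, then $df_k$ vanishes on its tangent lines. By induction, all the $f_k$ vanish on the lift of the nonsingular part of the curve $f=0$. These lifts are dense in $\mathcal C(n)$, which proves (a).

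Along the lifts of $B$ we have $f_{k+1}=(df_k/dt)/(du_k/dt)$. So if $f_k$ vanishes at $P_k$, then $\operatorname{ord}f_{k+1}=\operatorname{ord}f_k-m_k$. Consequently, if $f_0,\dots,f_{k-1}$ vanish at $P_n$, then $\operatorname{ord}f_k=\operatorname{ord}f-\mu_k$, and $f_k$ vanishes there exactly when $\operatorname{ord}f>\mu_k$. This gives (b) by induction. ∎

**Lemma B.** *If $B$ is neither a profound nor a flat cusp, then $Z_n(B)$ has length $n+1$.*

*Proof.* By Lemma A(b) the length is at most $n+1$. Polynomials of the distinct orders $\mu_0,\dots,\mu_n$ are linearly independent on $Z_n(B)$. So it suffices to show that each $\mu_k$ is the order of a polynomial.

Choose coordinates and a parameter with $x=t^m$ and $\operatorname{ord}y\ge m$. If $m=1$, then $\mu_k=\operatorname{ord}x^k$. If $m>1$, some exponent in $y(t)$ is not divisible by $m$. After subtracting from $y$ a polynomial in $x$, we have
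$$
\operatorname{ord}y=am+b,\qquad a\ge1,\quad 0<b<m.
$$
In the chart (1), $\operatorname{ord}y^{(k)}=(a-k)m+b$ for $k\le a$. Hence
$$
m_0=\dots=m_{a-1}=m,\qquad m_a=b.
$$
The forms $dx$ and $dy^{(a)}$ are coordinates on the focal planes near $P_a$, and the vertical line is $dx=0$. By (3), $dx=0$ on the line $P_{a+1}$. Thus $P_{a+1}$ lies on $I_{a+1}$, which has there the local equation $w=dx/dy^{(a)}$, of order $m-b$.

Since $B$ is not profound, the line $P_{k+1}$ is not vertical for any $k>a$. Some function $u$ on $F(k-1)$, vanishing at $P_{k-1}$, therefore has $du\neq0$ on this line. By (3), $m_k=\operatorname{ord}u\ge m_{k-1}$. Hence $m_k=b$ for all $k\ge a$.

Since $B$ is not flat, $dw\ne0$ on the line $P_{a+2}$. By (3), $m-b=m_{a+1}=b$.

Thus $\operatorname{ord}x=2b$ and $\operatorname{ord}y=(2a+1)b$, while the numbers $\mu_k$ are
$$
0,\ 2b,\ 4b,\ \dots,\ 2ab,\ (2a+1)b,\ (2a+2)b,\ (2a+3)b,\ \dots.
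$$
Each is the order of a monomial $x^j$ or $x^jy$. ∎

**Lemma C.**

(a) *A subscheme $Z\subset\mathbf P^2$ of length $\ell\le d+1$ imposes $\ell$ independent conditions on curves of degree $d$.*

(b) *Let $q_1,\dots,q_p$ be distinct points, with $q_i$ a nonsingular point of $C_i$. If $\sum o_i\le d+1$, then some reduced curve of degree $d$ has a contact of order $o_i$ with $C_i$ at $q_i$ for every $i$.*

*Proof.* (a) Choose an affine plane containing $Z$, and let $R_j\subset H^0(\mathcal O_Z)$ be the image of the polynomials of degree at most $j$. If $R_j=R_{j+1}$, then $R_j$ contains $1$ and is stable under multiplication by $x$ and $y$, so it is all of $H^0(\mathcal O_Z)$. Hence $\dim R_d\ge\min(d+1,\ell)=\ell$.

(b) Choose affine linear coordinates in which the $q_i$ have distinct abscissas $x_i$ and each $C_i$ is, formally at $q_i$, a graph $y=g_i(x)$. By the Chinese remainder theorem there is a polynomial $g$ of degree less than $\sum o_i$ with $g\equiv g_i \pmod{(x-x_i)^{o_i}}$ for all $i$. The curve $y=g(x)$ is reduced, has degree at most $d$, is nonsingular at each $q_i$, and has the required contacts. Raise its degree to $d$ by adding distinct lines which miss the $q_i$. ∎

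We use two standard results.

- *Kleiman's theorem* [8, Theorem 2]. Let a connected algebraic group act transitively on a variety $M$, and let $T$ and $T'$ be varieties mapping to $M$. After a general translation of the first map, $T\times_MT'$ is empty or of pure dimension $\dim T+\dim T'-\dim M$. It is nonsingular if $T$ and $T'$ are.
- *Transverse intersections* [6, §§8.1–8.2]. Let $\sigma$ map a complete scheme $V$ to a nonsingular projective variety, in which $Y$ is a closed subscheme of pure codimension $c$. Suppose that $\sigma^{-1}(Y)$ is finite and reduced, that $V$ is nonsingular of dimension $c$ at its points, and that $Y$ is nonsingular at their images. Then $\int[Y]\cdot\sigma_*[V]$ is the number of these points. (Components of $V$ which miss $\sigma^{-1}(Y)$ contribute zero, whatever their dimension.)

*Proof of the Theorem.* Consider the scheme
$$
W=\mathcal C(\mathbf n)\cap(Y\times\mathbf P^N).
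$$
Let $\xi=(\xi_1,\dots,\xi_p)$ be a point of $Y$, lying over $(q_1,\dots,q_p)$. Choose a branch $B_i$ of $C_i$ whose lift is centered at $\xi_i$, and put $Z_i=Z_{n_i}(B_i)$. Let $L_\xi\subset\mathbf P^N$ be the linear system of curves containing $Z=\bigcup Z_i$. By Lemma A, the fiber of $W$ over $\xi$ lies in $L_\xi$.

Let $r$ be the number of indices $i$ for which $q_i$ is a singular point of $C_1\cup\dots\cup C_p$. The points $\xi$ with a given $r$ form a stratum $Y_r$ of dimension at most $p-r$. By Lemma B, $Z_i$ has length $o_i$. By the hypothesis on intersections, the $Z_i$ are disjoint except for at most $r/2$ disjoint pairs, and the two schemes of such a pair meet in one reduced point. Hence
$$
s+p-r/2\ \le\ \operatorname{length}Z\ \le\ s+p\ \le\ d+1 .
$$
By Lemma C(a), this length is the codimension of $L_\xi$. Therefore
$$
\dim W|_{Y_r}\le(p-r)+N-(s+p-r/2)=N-s-r/2. \tag{4}
$$

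Now consider the open stratum $Y_0$, which is nonsingular. Here the $q_i$ are distinct, and each is nonsingular on $C_i$. In Lemma A we may take every $u_k$ to be a plane coordinate $x$ which is a local parameter on $C_i$. Then $f_k$ restricts on $C_i(n_i)$ to the $k$th derivative of $f$ along $C_i$. Locally on $Y_0$ we so obtain $s+p$ linear equations which define $L_\xi$ at every $\xi$, and which are independent there. They cut out a bundle of projective spaces
$$
E=\{(\xi,X):\xi\in Y_0,\ X\in L_\xi\},
$$
nonsingular of dimension $N-s$. By Lemma A(a), $W|_{Y_0}$ is a closed subscheme of $E$.

Let $E^\circ\subset E$ be the open set on which $X$ is reduced and is nonsingular at each $q_i$. At a point of $E^\circ$ the curve $X$ has a contact of order $o_i$ with each $C_i$, so the point lies in $W$. Since $E$ is reduced, $E^\circ$ is therefore an open subscheme of $W$. By Lemma C(b) it meets every fiber $L_\xi$, and so it is dense in $E$. Together with (4) for $r>0$, this gives
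$$
\dim(W\smallsetminus E^\circ)<N-s .
$$

Apply Kleiman's theorem with $M=\mathbf P^N$. For a generic family, $S\times_{\mathbf P^N}(W\smallsetminus E^\circ)$ and $S_{\rm sing}\times_{\mathbf P^N}E^\circ$ are empty. Hence
$$
S\times_{\mathbf P^N}W=(S\smallsetminus S_{\rm sing})\times_{\mathbf P^N}E^\circ,
$$
and this scheme is finite and reduced. Every simultaneous contact is a point of the left side, and every point of the right side is a simultaneous contact with a reduced member.

Near these points (2) is an equality, so this scheme is $\sigma^{-1}(Y)$. At each of them $\mathcal X_S(\mathbf n)$ is nonsingular of dimension $s+p$, and the image under $\sigma$ lies in $Y_0$. The number of points is therefore $I$. ∎

## 4. Variations and further remarks

### (a) Contact modules

Theorem 2 of [4] expresses $I$ through characteristic numbers. It plays no part in the proof above, but for completeness we give a condensed form of that calculation.

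Let $h$ and $\check h$ be the hyperplane classes of the plane and its dual, pulled back to $F(n)$, and let $i_k=[I_k]$. Their degrees on $C(n)$ are the degree $e$, the class $\check e$, and the cusp numbers $\kappa_k$ of $C$. Let $A_0\subset F(n)$ be the lift of a line. For $1\le k\le n$, take the fiber of $F(k)\to F(k-1)$ over a point on the lift of a line, and let $A_k$ be its image in $F(n)$ under the sections $I_{k+1},\dots,I_n$. We claim that, numerically,
$$
[C(n)]=e[A_0]+\check e[A_1]+\sum_{k=2}^n\Big((k+1)\check e+\sum_{j=2}^{k-1}(k-j+2)\kappa_j+\kappa_k\Big)[A_k]. \tag{5}
$$

Let $\phi_k=c_1(\mathcal O_{F(k)}(1))$, and let $T_k$ be the vertical line bundle on $F(k)$. The Euler sequence and the equality $\mathcal F_k/T_k=\mathcal O_{F(k)}(-1)$ give
$$
c_1(T_k)=c_1(\mathcal F_{k-1})+2\phi_k,\qquad c_1(\mathcal F_k)=3h+\phi_1+\dots+\phi_k .
$$
We have $\phi_1=\check h-2h$. Since $I_k$ is the zero scheme of $\mathcal O_{F(k)}(-1)\to\mathcal O_{F(k-1)}(-1)$, we also have $\phi_k=\phi_{k-1}+i_k$. Hence, for $k\ge2$,
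$$
D_k:=\phi_k+c_1(T_{k-1})+(2k-1)h=(k+1)\check h+\sum_{j=2}^{k-1}(k-j+2)i_j+i_k .
$$
On $I_k$ the tautological line bundle is $T_{k-1}$, so $D_k$ has degree $0$ on $A_1,\dots,A_{k-1}$. It has degree $1$ on $A_k$, and degree $0$ on $A_{k+1},\dots,A_n$, which map to points of $F(k)$. By the second expression it has degree $0$ on $A_0$. Thus the basis $h,\check h,D_2,\dots,D_n$ of $\operatorname{Pic}F(n)$ is dual to $A_0,\dots,A_n$, which proves (5).

With $\Lambda_n,\Pi_n,\Gamma_n^k$ written for $[A_0],[A_1],[A_k]$, the right side of (5) is the contact module of [4]. Substituting (5) for each factor of $Y$ shows that $I$ is obtained by multiplying the modules and evaluating each monomial on $\sigma_*[\mathcal X_S(\mathbf n)]$.

### (b) Other singularities

The hypothesis on cusps is used only through Lemma B. The theorem therefore holds whenever $Z_{n_i}(B)$ has length $n_i+1$ for every branch $B$ of $C_i$. For the profound cusp $y^3=x^5$, the numbers $\mu_0,\dots,\mu_3$ are $0,3,5,6$. These are the orders of $1,x,y,x^2$, so this cusp may be allowed when $o_i=4$. For the flat cusp $y^3=x^4$ they are $0,3,4,5$. No polynomial has order $5$, and the argument does not apply.

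Similarly, transversality is used only to know that $Z_i\cap Z_j$ is at most a reduced point. Two of the curves may thus meet at a singular point, provided that their branches there are nonsingular and no branch of one is tangent to a branch of the other.

### (c) Three curves through a point

The exclusion of triple points, which the proof in [4] also requires, cannot be dropped. Let $C_1,C_2,C_3$ be lines through $q$, let each $o_i=2$, and let $\mathcal X$ be a general linear system of dimension $3$. When all the $q_i$ equal $q$, the scheme $Z$ has length $3$, so $\sigma^{-1}(Y)$ is still finite. But one member of $\mathcal X$ has a node at $q$. A general pencil through it has the local form $xy=\varepsilon$, and the tangent lines of these curves approach every line through $q$. This member gives a point of $\sigma^{-1}(Y)$ which is not a contact. Every component of $\mathcal X_S(1,1,1)$ has dimension at least $6$, so the intersection there is proper and contributes positively to $I$.
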